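\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\leq}{\leqslant}
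\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\spn}{span}
\renewcommand\qedsymbol{$\blacksquare$}

\title{Tilings by balls and the density character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
De Bernardi, Russo, and Somaglia showed that, if $\Gamma^\omega=\Gamma$, then $\ell_2(\Gamma)$ has a lattice tiling by balls of a norm that is $\sqrt2$-equivalent to the canonical one. We prove the converse in a stronger form: if $\Gamma^\omega>\Gamma$, in particular in the separable case, no space at Banach--Mazur distance less than $3$ from $\ell_2(\Gamma)$ is tiled by balls, whatever their centres and radii. In contrast, every separable Banach space whose dual contains $\ell_1$ can be renormed to have a lattice tiling by balls. This applies to $\ell_1$, $L_1$, and $C[0,1]$. We also prove that in every tiling of a reflexive space by convex bodies, two tiles share a relatively open piece of a hyperplane. Hence no Hilbert space has a disjoint tiling by convex bodies, which settles a question of Klee.
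\end{abstract}
\maketitle

\section{Introduction}
In this paper a \emph{tiling} of a real Banach space is a covering by at least two convex bodies, no two of which have a common interior point. It is a \emph{lattice tiling} if it consists of the translates of one body by the elements of a subgroup. Preiss \cite{Preiss} tiled $\ell_2$ by convex bodies with uniformly controlled inner and outer radii. Asking that all tiles have the same shape is far more restrictive, and it leads to the following question.

\begin{problem}[Fonf and Lindenstrauss, \cite{FL}]\label{pr: FL}
Is some separable, infinite-dimensional, reflexive space tiled by translates of a bounded convex body?
\end{problem}

Without separability the answer is positive. Building on Klee's disjoint tiling of $\ell_1(\Gamma)$ \cite{Klee}, De Bernardi, Russo, and Somaglia \cite[Theorem~A and Section~3.1]{DRS} obtained a lattice tiling of $\ell_2(\Gamma)$ by a symmetric convex body $V$ with $2^{-1/2}B_{\ell_2(\Gamma)}\subseteq V\subseteq B_{\ell_2(\Gamma)}$. Like Klee, they assume that $\Gamma^\omega=\Gamma$.

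The role of this assumption has since been examined for the canonical norm of $\ell_1(\Gamma)$. This space has no tiling by balls when $\Gamma<\mathfrak c$ is infinite \cite{DRSS}, and certain disjoint tilings are excluded when $\Gamma$ has countable cofinality \cite{KS}. For Hilbert spaces, the closest result we know is \cite[Proposition~2.1]{FL}, which rules out the Voronoi construction in $\ell_2$. The obstructions in \cite{DV} require rotundity or smoothness, so they do not survive small perturbations of the norm. Our first result turns the theorem of \cite{DRS} into a characterisation, valid in ZFC.

\begin{mainth}\label{mth: A}
For an infinite cardinal $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\Gamma^\omega=\Gamma$;
\item some space at Banach--Mazur distance at most $\sqrt2$ from $\ell_2(\Gamma)$ has a lattice tiling by balls;
\item some space at Banach--Mazur distance less than $3$ from $\ell_2(\Gamma)$ has a tiling by balls of arbitrary positive radii.
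\end{enumerate}
\end{mainth}

The implication (i)$\Rightarrow$(ii) is the result of \cite{DRS} quoted above. Our contribution is (iii)$\Rightarrow$(i), which follows from a statement about all reflexive spaces.

\begin{mainth}\label{mth: B}
Let $\X$ be an infinite-dimensional reflexive space of density $\Gamma$, where $\Gamma^\omega>\Gamma$. If $\X$ has a tiling by balls, then there are unit vectors $v_n$ converging weakly to a vector $v$ such that $\|2v-v_n\|\to3$.
\end{mainth}

The value $3$ is the largest that the triangle inequality allows. These results do not fully settle Problem~\ref{pr: FL}, even in $\ell_2$: they leave out non-symmetric bodies, and symmetric ones at distance at least $3$ from the Euclidean ball.
\smallskip

Outside the reflexive setting, the conclusion of \cite[Theorem~A]{DRS} does hold in many separable spaces.

\begin{mainth}\label{mth: C}
Let $\X$ be a separable Banach space such that $\X^*$ contains an isomorphic copy of $\ell_1$. Then $\X$ has a lattice tiling by a symmetric and bounded convex body, that is, by balls of an equivalent norm.
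\end{mainth}

The hypothesis holds for $\ell_1$, $L_1$, $C[0,1]$, all non-reflexive spaces with an unconditional basis, and $\Y\oplus c_0$ for every separable $\Y$. As far as we know, the earlier separable infinite-dimensional Banach spaces tiled by balls all derive from the ball of $c_0$, and the renorming theorem in \cite[Section~3.3]{DRS} again needs $\Gamma^\omega=\Gamma$. By \cite{DRSS}, the renorming cannot be avoided in $\ell_1$.
\smallskip

Our last result compares \cite[Theorem~A]{DRS} with Klee's disjoint tiling. Klee \cite[Question~3.4]{Klee} asked for a disjoint counterpart in Hilbert spaces, and the question is restated in \cite[Problem~6.2]{DRS} for $\ell_2(\mathfrak c)$. The answer is negative, even if the tiles are unbounded and unrelated to each other.

\begin{mainth}\label{mth: D}
In every tiling of a reflexive space there are two tiles whose intersection contains a non-empty relatively open subset of a closed hyperplane. In particular, a reflexive space of dimension at least $2$ has no disjoint tiling and no tiling by rotund bodies.
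\end{mainth}

Disjoint tilings were previously excluded in density less than $\mathfrak c$ \cite[Proposition~3.3]{Klee}, and rotund ones in separable spaces \cite{KMZ}.
\smallskip

Let us outline the proof of Theorem~\ref{mth: B}. It is customary to apply Baire's theorem to the singular points of a tiling, see, \emph{e.g.}, \cite{DRSS}. We use instead a set of `essential' points, at which a tile is responsible for some small section. A counting argument, which replaces Baire's theorem, gives an open set where exactly one tile has essential points. There the neighbouring tiles meet it along flat walls and must overhang it. Therefore, we can find further tiles squeezed against more and more of these walls, and this produces the vectors $v_n$. The use of Fr\'echet smooth points to constrain nearby tiles comes from De Bernardi and Vesel\'y \cite{DV}.

After the preliminaries in Section~\ref{sec: prelim}, we study essential points in Section~\ref{sec: essential} and prove Theorems~\ref{mth: A} and~\ref{mth: B} in Section~\ref{sec: balls}. Sections~\ref{sec: separable} and~\ref{sec: disjoint}, which can be read independently, contain the proofs of Theorems~\ref{mth: C} and~\ref{mth: D}. Section~\ref{sec: problems} lists what remains open.

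\section{Preliminaries}\label{sec: prelim}
We write $B_\X$ and $S_\X$ for the closed unit ball and the unit sphere of $\X$, and $B_r(x)=x+rB_\X$. Balls are closed and have positive radius, unless stated otherwise. A \emph{convex body} is a closed convex set with an interior point. Since such a set is the closure of its interior, a tile never meets the interior of another tile, and the interiors of the tiles have dense union. A tiling of $\X$ has at most $\dens(\X)$ members. Cardinals are identified with initial ordinals.

If $T=B_R(c)$ and $z\in T$, we set $u_T(z)\coloneqq(z-c)/R\in B_\X$. Shrinking $T$ towards $z$ gives
\begin{equation}\label{eq: subball}
z\in B_s\big(z-su_T(z)\big)\subseteq T\qquad(0<s\leq R).
\end{equation}

We use two classical properties of a reflexive space $\X$, see \cite{Phelps}.
\begin{itemize}
\item Every non-empty bounded closed convex subset of $\X$ is the closed convex hull of its strongly exposed points.
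\item Every continuous convex function on $\X$ is Fr\'echet differentiable on a dense set.
\end{itemize}

\section{Essential points of convex bodies}\label{sec: essential}
In this section and the next, $\X$ is an infinite-dimensional reflexive space of density $\Gamma$. A subspace of $\X$ is \emph{large} if it is the common kernel of fewer than $\Gamma$ functionals. The intersection of two large subspaces is large. A large subspace is non-zero, because a total subset of $\X^*$ is linearly dense.

\begin{definition}
Let $K\subseteq\X$ be closed and convex. We denote by $P(K)$ the set of points $p$ such that for every $\e>0$ there are $x\in\inte K$ and a large subspace $\Y$ with $K\cap(x+\Y)\subseteq B_\e(p)$. The set of \emph{essential points} of $K$ is
\[ E(K)\coloneqq\overline{\textstyle\bigcup_C\big(P(K\cap C)\setminus P(C)\big)}, \]
where $C$ ranges over all closed convex subsets of $\X$.
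\end{definition}

Both $P(K)$ and $E(K)$ are closed subsets of $K$, and both constructions commute with translations and positive dilations. The point of the definition is that
\begin{equation}\label{eq: PE}
P(K\cap C)\subseteq E(K)\cup P(C)\qquad\text{for all closed convex }K,C.
\end{equation}

\begin{lemma}\label{lem: basic}
Let $K$ be closed and convex. Then $P(K)\subseteq E(K)\subseteq\partial K$. If $K$ is a half-space, then $E(K)=\emptyset$.
\end{lemma}
\begin{proof}
The first inclusion follows by taking $C=\X$, as $P(\X)=\emptyset$. Suppose that $B_{2\e}(p)\subseteq K$, that $x\in K\cap C$, and that $K\cap C\cap(x+\Y)\subseteq B_\e(p)$. By convexity, $C\cap(x+\Y)\subseteq B_\e(p)$. Hence $P(K\cap C)\cap\inte K\subseteq P(C)$, which gives the second inclusion. Finally, if $K=\{f\leq a\}$ and $x\in K$, then
\[ C\cap\big(x+(\Y\cap\ker f)\big)\subseteq K\cap C\cap(x+\Y), \]
so $P(K\cap C)\subseteq P(C)$.
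\end{proof}

\begin{lemma}\label{lem: sections}
Let $K$ be closed and convex, $x\in\inte K$, and $\Y$ be large. Suppose that $S\coloneqq K\cap(x+\Y)$ is bounded. Then:
\begin{enumerate}
\item $S$ meets $P(K)$;
\item for every $\e>0$ there is $\eta>0$ such that $K\cap(x'+\Y)\subseteq S+\e B_\X$ whenever $\dist(x',S)<\eta$.
\end{enumerate}
In particular, every bounded convex body has an essential point.
\end{lemma}
\begin{proof}
(i) Let $p\in S$ be strongly exposed by $g\in\X^*$ and put $x_t\coloneqq p+t(x-p)\in\inte K$, for $0<t<1$. The set $K\cap(x_t+(\Y\cap\ker g))$ lies in $\{z\in S\colon g(z)=g(x_t)\}$, which shrinks to $p$ as $t\to0$. Thus $p\in P(K)$.

(ii) Let $B_\rho(x)\subseteq K$, take $\tau>0$ with $\tau(\diam S+\rho)\leq\e$, and put $\eta\coloneqq\tau\rho$. We can write $x'+\Y=x+e+\Y$ with $\|e\|<\eta$. If $z\in K\cap(x'+\Y)$, then
\[ z'\coloneqq\frac{z+\tau(x-e/\tau)}{1+\tau}\in S\qquad\text{and}\qquad\|z-z'\|=\|\tau(z'-x)+e\|\leq\e. \qedhere\]
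\end{proof}

The next lemma shows that essential points are spread around the interior of the body.

\begin{lemma}\label{lem: spread}
Let $K$ be a convex body and $U$ be an open set that meets $E(K)$.
\begin{enumerate}
\item There are $x\in\inte K$ and points $p_\alpha\in E(K)\cap U$, $\alpha<\Gamma$, such that $p_{\alpha_n}\to x$ weakly whenever $\alpha_1<\alpha_2<\dots$.
\item There are $a,b\in E(K)\cap U$ with $(a+b)/2\in\inte K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $U$ meets $E(K)$, there are a closed convex set $C$, an open set $W\subseteq U$ disjoint from $P(C)$, a point $x\in\inte(K\cap C)$, and a large subspace $\Y$ with $K\cap C\cap(x+\Y)\subseteq W$. Let $\Y'\subseteq\Y$ be large and $C'$ be closed and convex, with $x\in\inte C'$ and $E(C')\cap W=\emptyset$. Then
\begin{equation}\label{eq: find}
E(K)\cap W\cap C'\cap(x+\Y')\neq\emptyset.
\end{equation}
Indeed, by Lemma~\ref{lem: sections}, the set $K\cap C\cap C'\cap(x+\Y')$ contains a point of $P(K\cap C\cap C')$. This point lies in $W$, so two applications of \eqref{eq: PE} place it in $E(K)$.

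(i) We choose $p_\alpha=x+y_\alpha$ by recursion, along with an increasing family of sets $A_\alpha\subseteq B_{\X^*}$. At step $\alpha$ we take $A_\alpha$ such that $\sup_{f\in A_\alpha}|f(y)|\geq\|y\|/2$ on $\spn\{y_\beta\}_{\beta<\alpha}$. We can take it finite if $\alpha$ is finite, and of cardinality at most $|\alpha|$ otherwise. Then \eqref{eq: find}, with $C'=\X$, gives $p_\alpha\in E(K)\cap W$ such that every element of $A_\alpha$ vanishes at $y_\alpha$.

Let $\alpha_1<\alpha_2<\dots$ and let $y$ be a weak cluster point of the sequence $(y_{\alpha_n})$, which is bounded because we may take $W$ bounded. Then $y$ lies in the closed span of this sequence and is annihilated by $\bigcup_nA_{\alpha_n}$, which norms that span. So $y=0$, and $y_{\alpha_n}\to0$ weakly by reflexivity.

(ii) We may assume that $U$ is convex. Put $E\coloneqq E(K)\cap U$. If $E$ were closed under midpoints, its closure would be a convex, hence weakly closed, subset of $\partial K$, contrary to (i). Thus there are $a,b_0\in E$ with $(a+b_0)/2\notin E(K)$. In other words, $b_0\notin E(K')$, where $K'\coloneqq2K-a\supseteq K$.

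Take $\rho>0$ with $B_\rho(b_0)\subseteq U$ and $B_{3\rho}(b_0)\cap E(K')=\emptyset$. Choose $C,W,x,\Y$ as above, now with $W\subseteq B_\rho(b_0)$, and put $C'\coloneqq(x+K')/2$. As $x\in\inte K'$, we have $x\in\inte C'$ and $C'\subseteq\inte K'$. Moreover, $E(C')\cap W=\emptyset$, because $2w-x\in B_{3\rho}(b_0)$ for every $w\in W$. By \eqref{eq: find} there is $b\in E\cap\inte K'$, and $b\in\inte K'$ means that $(a+b)/2\in\inte K$.
\end{proof}

\begin{proposition}\label{prop: Baire}
Let $\T$ be a tiling of $\X$ by bounded convex bodies, with $|\T|<\Gamma^\omega$. Then some open set meets $E(T)$ for exactly one $T\in\T$.
\end{proposition}
\begin{proof}
Suppose not, and put $Z\coloneqq\bigcup_{T\in\T}E(T)\neq\emptyset$. We first check that
\begin{equation}\label{eq: dense}
Z\setminus T\text{ is dense in }Z,\qquad\text{for every }T\in\T.
\end{equation}
If an open set $U$ meets $Z$, then it meets $E(T')$ for some $T'\neq T$. By Lemma~\ref{lem: spread}(i), a sequence in $E(T')\cap U$ converges weakly to a point of $\inte T'$. Since $T$ is weakly closed, it cannot contain this sequence.

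Call a ball \emph{good} if its centre is in $Z$. Let $B$ be a good ball and $T$ be a tile such that $E(T)$ meets $\inte B$. We construct two families of good balls inside $B$, with radii as small as we wish.
\smallskip

\emph{Two balls such that no tile meets both.} Take $a,b\in E(T)\cap\inte B$ with $(a+b)/2\in\inte T$. By \eqref{eq: dense}, close to $a$ and $b$ there are good balls $B_0,B_1\subseteq B\setminus T$ with $(B_0+B_1)/2\subseteq\inte T$. A tile that meets both of them meets $\inte T$ and differs from $T$, which is impossible.
\smallskip

\emph{Balls $(B_\alpha)_{\alpha<\Gamma}$ such that each tile meets $B_\alpha$ for finitely many $\alpha$.} Take $x$ and $p_\alpha\in E(T)\cap\inte B$ as in Lemma~\ref{lem: spread}(i), and $\eta>0$ with $B_\eta(x)\subseteq\inte T$. By \eqref{eq: dense} there are good balls $B_\alpha\subseteq(B\cap B_\eta(p_\alpha))\setminus T$. If a tile meets infinitely many of them, then it differs from $T$ and, by weak compactness, it meets $B_\eta(x)$. This is again impossible.
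\smallskip

Iterating the first construction along the binary tree, we obtain $\mathfrak c$ points, no two of which lie in the same tile. Hence $|\T|\geq\mathfrak c$. Iterating the second one along $\Gamma^{<\omega}$, we obtain a point $x_\sigma$ for each sequence $\sigma$ in $\Gamma$. The nodes whose balls meet a given tile form a finitely branching tree, so the tile contains $x_\sigma$ for at most $\mathfrak c$ sequences $\sigma$. Therefore $\Gamma^\omega\leq|\T|\cdot\mathfrak c=|\T|$, a contradiction.
\end{proof}

\section{Tilings of reflexive spaces by balls}\label{sec: balls}
Let $\T$ be a tiling of $\X$ by balls, with $B_\X\in\T$. We call $w\in S_\X$ a \emph{contact point}, with data $(T,f,r)$, if $T\in\T$, $f\in S_{\X^*}$, $r>0$, $f(w)=1$, and
\begin{equation}\label{eq: contact}
B_r(w)\cap\{f\geq1\}\subseteq T\subseteq\{f\geq1\}.
\end{equation}
In this case $f$ attains its minimum over $T$ at $w$, so $f(u_T(w))=-1$.

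\begin{lemma}\label{lem: contact}
Let $W$ be open and suppose that all tiles that meet $W$ have radius at least $\rho>0$. Then the contact points are dense in $W\cap S_\X$.
\end{lemma}
\begin{proof}
It suffices to approximate a point $q\in W\cap S_\X$ at which the norm has a Fr\'echet derivative $g$. Choose $\tau\in(0,1)$, and then an arbitrarily small $t\in(0,\rho)$ with $B_{4t}(q)\subseteq W$, so that, with $s\coloneqq t\tau$,
\begin{align}
\|q+h\|&\leq1+g(h)+\tau/10&&\text{if }\|h\|\leq\tau,\label{eq: F1}\\
\|q+h\|&\leq1+g(h)+s/10&&\text{if }\|h\|\leq4t.\label{eq: F2}
\end{align}
The point $z\coloneqq(1+s/10)q$ lies in a tile $T\neq B_\X$. By \eqref{eq: subball}, $T$ contains $B_t(c)$, where $c\coloneqq z-tu_T(z)$. The point $y\coloneqq c-tq$ satisfies $\|y-q\|\leq3t$ and $g(y)\leq1+s/10$. Now let $\|h\|\leq s$.
\begin{itemize}
\item If $g(h)\geq s/10$, then $\|y+h-c\|=t\|q-h/t\|\leq t$ by \eqref{eq: F1}, so $y+h\in T$.
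\item If $g(h)\leq-s/5$, then $\|y+h\|\leq g(y+h)+s/10\leq1$ by \eqref{eq: F2}, so $y+h\in B_\X$.
\end{itemize}
Thus $g$ oscillates by at most $3s/10$ on $B_s(y)\setminus(B_\X\cup T)$. By \eqref{eq: subball}, a third tile meeting $B_{s/2}(y)$ would contain a ball of radius $s/4$ inside $B_s(y)$. As $g$ oscillates by $s/2$ on the interior of that ball, there is no such tile.

Hence $O\coloneqq\inte B_{s/2}(y)$ is covered by $B_\X$ and $T$, and it meets the interiors of both. Take $f\in S_{\X^*}$ and $a\in\R$ with $f\leq a$ on $B_\X$ and $f\geq a$ on $T$. Then $O\cap\{f<a\}\subseteq B_\X$, $O\cap\{f>a\}\subseteq T$, and $f(w)=a$ for some $w\in O$. It follows that $w\in S_\X$ and $a=1$. So $w$ is a contact point, and $\|w-q\|\leq4t$.
\end{proof}

\begin{lemma}\label{lem: squeeze}
Let $w$ be a contact point with data $(T,f,r)$, let $0<\delta<r/4$, and put
\[ K\coloneqq\tfrac12(w+T)-\delta w. \]
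If $T'\neq T$ is a tile of radius at least $r$ and $z\in K\cap T'$, then $f(u_{T'}(z))\geq1-8\delta/r$.
\end{lemma}
\begin{proof}
The point $z+\delta w$ is the midpoint of $w$ and a point of $T$. By \eqref{eq: contact} and convexity, $z+\delta w+h\in\inte T$ whenever $\|h\|<r/2$ and $f(h)>0$. Take
\[ h\coloneqq\tfrac r8\big(w-u_{T'}(z)\big)-\delta w. \]
Then $\|h\|<r/2$, and $z+\delta w+h\in T'$ by \eqref{eq: subball}. Therefore $f(h)\leq0$, which is the desired inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mth: B}]
Let $\T$ be a tiling of $\X$ by balls. Since $|\T|\leq\Gamma<\Gamma^\omega$, Proposition~\ref{prop: Baire} gives an open set $U$ that meets $E(T)$ for exactly one tile. After a translation and a dilation, this tile is $B_\X$. Choose a closed convex set $C_0$, a point $p\in P(B_\X\cap C_0)$, and $\rho\in(0,1)$ such that
\[ B_{4\rho}(p)\subseteq U\setminus P(C_0), \]
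and put $W\coloneqq\inte B_\rho(p)$. Every tile that meets $W$ has radius at least $\rho$. Otherwise it would differ from $B_\X$ and lie in $U$, together with its essential points.

We construct closed convex sets $C_0\supseteq C_1\supseteq\dots$ such that
\begin{equation}\label{eq: induction}
P(C_n)\cap W=\emptyset\qquad\text{and}\qquad P(B_\X\cap C_n)\cap W\neq\emptyset.
\end{equation}
This holds for $n=0$. Suppose that $C\coloneqq C_{n-1}$ has been defined. There are $x\in\inte(B_\X\cap C)$, a large subspace $\Y$, and $\e>0$ such that $S\coloneqq B_\X\cap C\cap(x+\Y)$ satisfies $S+\e B_\X\subseteq W$. Let $\eta$ be given by Lemma~\ref{lem: sections}(ii) for the set $B_\X\cap C$.

As $S$ misses $P(C)$, Lemma~\ref{lem: sections}(i) shows that $S\neq C\cap(x+\Y)$. So some $y\in C\cap(x+\Y)$ lies outside $B_\X$, and the segment $[x,y]$ crosses $S_\X$ at a point of $S\cap\inte C$. By Lemma~\ref{lem: contact} there is a contact point
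\[ w_n\in W\cap\inte C_{n-1},\qquad\dist(w_n,S)<\eta, \]
with data $(T_n,f_n,r_n)$, where $r_n\leq\rho$. Take $\delta_n\in(0,r_n/(8n))$ so small that the point $x'\coloneqq(1-\delta_n/2)w_n$ still satisfies $x'\in\inte C$ and $\dist(x',S)<\eta$. Define
\[ K_n\coloneqq\tfrac12(w_n+T_n)-\delta_nw_n,\qquad C_n\coloneqq C_{n-1}\cap K_n\cap\{f_n\leq1\}. \]

Let us verify \eqref{eq: induction}. If $z\in W\cap E(K_n)$, then $2z-w_n+2\delta_nw_n$ belongs to $E(T_n)\cap B_{4\rho}(p)$, which is empty since $T_n\neq B_\X$. Thus $E(K_n)$ misses $W$. By \eqref{eq: PE} and Lemma~\ref{lem: basic}, so does $P(C_n)$. Next, $(1+\delta_n)w_n\in\inte T_n$, which means that $x'\in\inte K_n$. Hence $x'\in\inte(B_\X\cap C_n)$. The section $B_\X\cap C_n\cap(x'+\Y)$ lies in $W$ by the choice of $\eta$, and it meets $P(B_\X\cap C_n)$ by Lemma~\ref{lem: sections}(i). This completes the construction.

Put $v_n\coloneqq u_{T_n}(w_n)$, so that $f_n(v_n)=-1$ and $\|v_n\|=1$. If $j<n$, then $w_n\in\inte C_j$, hence $w_n\in K_j$ and $f_j(w_n)<1$. In particular, $T_n\neq T_j$, and Lemma~\ref{lem: squeeze} yields
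\[ f_j(v_n)\geq1-1/j\qquad(j<n). \]
Let $v$ be the weak limit of a subsequence of $(v_n)$. Then $f_j(v)\geq1-1/j$ for every $j$, and therefore
\[ 3\geq\|2v-v_n\|\geq f_n(2v-v_n)\geq3-2/n. \qedhere\]
\end{proof}

\begin{corollary}\label{cor: lp}
Let $1<p<\infty$ and let $\Gamma$ be an infinite cardinal with $\Gamma^\omega>\Gamma$. No space at Banach--Mazur distance less than $3$ from $\ell_p(\Gamma)$ has a tiling by balls.
\end{corollary}
\begin{proof}
Suppose that $\|\cdot\|_p\leq\|\cdot\|\leq M\|\cdot\|_p$ and that $(\ell_p(\Gamma),\|\cdot\|)$ is tiled by balls. Take $v_n$ and $v$ from Theorem~\ref{mth: B}. The sequence $u_n\coloneqq v_n-v$ is weakly null, so approximating $v$ by finitely supported vectors gives $\|v-u_n\|_p-\|v+u_n\|_p\to0$. Hence
\[ 3=\lim_n\|v-u_n\|\leq M\limsup_n\|v+u_n\|_p\leq M. \qedhere\]
\end{proof}

The case $p=2$ is the implication (iii)$\Rightarrow$(i) of Theorem~\ref{mth: A}. Since (ii)$\Rightarrow$(iii) is trivial and (i)$\Rightarrow$(ii) is proved in \cite{DRS}, that theorem follows.

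\section{Lattice tilings of separable spaces}\label{sec: separable}
Here we prove Theorem~\ref{mth: C}. As in the classical lattice tilings of $\R^n$ by cubes, the tile is an intersection of slabs and the lattice is triangular with respect to them. A point is then reduced modulo the lattice by rounding one coordinate at a time. The difficulty is to make this procedure terminate.

Let $\X$ be as in the theorem. Starting from an $\ell_1$-sequence in $\X^*$, we pass to a $w^*$-convergent subsequence, take differences of disjoint pairs, and rescale. This gives a $w^*$-null sequence $(h_n)$ and a constant $M$ with
\begin{equation}\label{eq: l1}
\|h_n\|\leq M\qquad\text{and}\qquad\Big\|\sum a_nh_n\Big\|\geq11\sum|a_n|
\end{equation}
for all finitely supported $(a_n)$. We fix $\nu\coloneqq1/50$ and $\delta\coloneqq\nu/(2M)<\nu$.

\begin{lemma}\label{lem: block}
Let $F\subseteq\X$ and $G\subseteq B_{\X^*}$ be finite, $S\subseteq F+\delta B_\X$, and $n_0\in\N$. There are indices $n_0<n_1<\dots<n_N$, functionals $g_1,\dots,g_N\in B_{\X^*}$ that include all elements of $G$, and a lower triangular $N\times N$ matrix $A$ with all diagonal entries equal to $2$, such that the following hold. Writing $\Phi\coloneqq(g_i+h_{n_i})_{i\leq N}\colon\X\to\R^N$ and
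\[ S(k)\coloneqq\{x\in S\colon\|\Phi x-Ak\|_\infty\leq1\}\qquad(k\in\ZZ^N), \]
we have:
\begin{enumerate}
\item $|h_{n_i}|\leq\nu$ on $S$, for $1\leq i\leq N$;
\item $\diam S(k)\leq1/5$ for every $k\neq0$;
\item every subset of $L\coloneqq\{k\neq0\colon S(k)\neq\emptyset\}$ that contains no pair $\pm k$ is linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
We only use indices $n$ so large that $|h_n|\leq\nu/2$ on $F$, which gives (i). The $i$-th row of the system is specified by $g_i$ and by a linear form $\ell_i$, and it reads
\[ \big|g_i(x)+h_{n_i}(x)+\ell_i(k_1,\dots,k_{i-1})-2k_i\big|\leq1. \]
We call the $k_i$ \emph{digits} and we add rows in three steps. Since $S$ is bounded, at each moment only finitely many digit vectors are \emph{admissible}, that is, solve the rows so far for some $x\in S$.
\smallskip

\noindent\textbf{Step 1.} Enlarge $G$ so that it contains a norming functional for each vector in $F-F$. For every $g\in G$, introduce a row with $g_i=g$ and $\ell_i=0$. Let $H$ be the set of non-zero admissible vectors at this point.
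\smallskip

\noindent\textbf{Step 2.} We now shift the rounding thresholds, as in dithered quantisation. For every $g\in G$, $a\in H$, and $\theta\in\{0,\nu,2\nu,\dots,2\}$, add a row where $g_i=g/2$ and $\ell_i$ is a form in the digits of Step~1 with $\ell_i(a)=\theta$.

If the digits of Step~1 vanish, then $|g(x)|\leq1+\nu$ for $g\in G$. So $|g(x)/2+h_{n_i}(x)|<1$, and the new digits vanish as well.

Suppose instead that $x,x'\in S$ solve all rows with the same digits, and that those of Step~1 form a vector $a\in H$. If $g(x)-g(x')>6\nu$ for some $g\in G$, there are an odd integer $m$ and a value $\theta$ as above with
\[ g(x')/2+\nu<m-\theta<g(x)/2-\nu. \]
The row of $(g,a,\theta)$ then forces $2k_i-1<m<2k_i+1$, which is absurd. Hence $|g(x-x')|\leq6\nu$ for all $g\in G$, and $\|x-x'\|\leq6\nu+4\delta\leq1/5$.
\smallskip

\noindent\textbf{Step 3.} Consider the following operation on a system with $m$ rows and digit vector $k$. For every $a\in\{0,1,2\}^m$, add a row with $g_i=0$ and $\ell_i(k)=\frac23\langle a,k\rangle$. For $x\in S$, this row holds if and only if $\langle a,k\rangle-3k_i\in\{-1,0,1\}$, that is,
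\begin{equation}\label{eq: sine}
\langle a,k\rangle-3k_i=\tfrac2{\sqrt3}\sin\big(\tfrac{2\pi}3\langle a,k\rangle\big).
\end{equation}
So the new digits are odd functions of $k$, and the non-empty sets $S(k)$ are merely relabelled. In particular, (ii) is preserved.

If $k\equiv k'\pmod3$, the new digits that correspond to the $j$-th unit vector $a$ differ by $(k_j-k_j')/3$. Thus, after finitely many operations, the elements of $L\cup(-L)$ are pairwise incongruent modulo $3$. We then perform the operation one last time.

Let $k^1,\dots,k^r\in L$ be distinct vectors before the last operation, with no pair $\pm k$ among them. Suppose that their extensions satisfy a linear relation with coefficients $c_j$. By \eqref{eq: sine},
\[ \sum_jc_j\sin\big(\tfrac{2\pi}3\langle a,k^j\rangle\big)=0\qquad\text{for all }a\in(\ZZ/3\ZZ)^m. \]
The $2r$ characters $a\mapsto\exp(\pm\frac{2\pi\mathrm i}3\langle a,k^j\rangle)$ are distinct, hence linearly independent. So all $c_j$ vanish, and (iii) holds.
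\end{proof}

\begin{proof}[Proof of Theorem~\ref{mth: C}]
Fix a dense sequence $(x_s)$ in $\X$ and a $1$-norming sequence $(x_s^*)$ in $B_{\X^*}$. We construct operators $\Phi_s\colon\X\to\R^{N_s}$ and matrices $A_s$ as in Lemma~\ref{lem: block}, together with linear maps $J_s\colon\R^{N_s}\to\X$ such that
\begin{equation}\label{eq: triangular}
\Phi_sJ_s=A_s\qquad\text{and}\qquad\Phi_tJ_s=0\quad(t<s).
\end{equation}
We write $\D_s\coloneqq\sum_{t\leq s}J_t(\ZZ^{N_t})$ and $V_s\coloneqq\{x\colon\|\Phi_tx\|_\infty\leq1\text{ for all }t\leq s\}$, with $\D_0=\{0\}$ and $V_0=\X$.

At stage $s$, consider the symmetric set
\[ S_s\coloneqq V_{s-1}\cap\big(\{\pm x_1,\dots,\pm x_s\}+\delta B_\X+\D_{s-1}\big). \]
By \eqref{eq: triangular} and the invertibility of the matrices $A_t$, only finitely many elements of $\D_{s-1}$ contribute to $S_s$. So we can apply Lemma~\ref{lem: block} to $S_s$, with $G=\{x_1^*,\dots,x_s^*\}$ and with $n_0$ larger than all indices used before. This defines $\Phi_s$, $A_s$, and a symmetric set $L$.

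By \eqref{eq: l1}, the coordinate functionals of $\Psi\coloneqq(\Phi_1,\dots,\Phi_s)$ satisfy a lower $\ell_1$-estimate with constant $10$. By the separation theorem, $\Psi$ is onto and $\Psi(\frac15B_\X)$ contains the unit ball of the maximum norm. Select one $k$ from each pair $\pm k$ in $L$, pick $y_k\in S_s(k)$, and find $c_k\in\frac15B_\X$ with
\[ \Psi c_k=(\Phi_1y_k,\dots,\Phi_{s-1}y_k,\Phi_sy_k-A_sk). \]
Set $J_sk\coloneqq y_k-c_k$, so that $\Psi J_sk=(0,\dots,0,A_sk)$. The selected vectors are linearly independent and $\Psi$ is onto, hence $J_s$ extends to a linear map that satisfies \eqref{eq: triangular}. By Lemma~\ref{lem: block}(ii) and symmetry,
\begin{equation}\label{eq: deep}
\|x-J_sk\|\leq2/5\qquad\text{whenever }k\neq0\text{ and }x\in S_s(k).
\end{equation}

Put $V\coloneqq\bigcap_sV_s$ and $\D\coloneqq\bigcup_s\D_s$. The set $V$ is closed, convex, and symmetric, and it contains $(M+1)^{-1}B_\X$. If $x\in V$ and $j\in\N$, then $|x_j^*(x)+h_n(x)|\leq1$ for infinitely many $n$. Since $(h_n)$ is $w^*$-null, we get $V\subseteq B_\X$.

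Let $d=\sum_tJ_tk^t\in\D$ be non-zero. Take the least $s$ with $k^s\neq0$ and the least $i$ with $k^s_i\neq0$. The $i$-th coordinate $\p$ of $\Phi_s$ satisfies $|\p(d)|=2|k^s_i|\geq2$, while $|\p|<1$ on $\inte V$. So $V$ and $d+V$ have disjoint interiors.

It remains to show that $\D+V=\X$. Given $z_0\in\X$, successive rounding gives $k^s\in\ZZ^{N_s}$ with $\|\Phi_sz_{s-1}-A_sk^s\|_\infty\leq1$, where $z_s\coloneqq z_{s-1}-J_sk^s$. By \eqref{eq: triangular}, $z_s\in V_s$. Choose $s_0$ with $\|z_0-x_{s_0}\|\leq\delta$. Then $z_{s-1}\in S_s(k^s)$ for all $s\geq s_0$.

Suppose that $k^s\neq0$ for some $s\geq s_0$. Then $\|z_s\|\leq2/5$ by \eqref{eq: deep}, and Lemma~\ref{lem: block}(i) gives $\|\Phi_{s+1}z_s\|_\infty\leq2/5+\nu<1$. As $A_{s+1}$ is triangular with diagonal entries $2$, this forces $k^{s+1}=0$. The same argument applies at all later stages. Hence, in any case, $(z_s)$ is eventually constant, and its final value belongs to $V\cap(z_0+\D)$.
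\end{proof}

\section{Tilings of reflexive spaces are not disjoint}\label{sec: disjoint}
Let $\T$ be a tiling of a reflexive space $\X$. We call $(T,q,f)$ a \emph{smooth triple} if $T\in\T$, the functional $f\in S_{\X^*}$ attains its maximum over $T$ at $q$, and for every $\e>0$ and all sufficiently small $r>0$,
\begin{equation}\label{eq: smooth}
\|h\|\leq r\ \text{ and }\ f(h)<-\e r\quad\Longrightarrow\quad q+h\in\inte T.
\end{equation}
Every boundary point where the Minkowski functional of $T$, taken with respect to an interior point, is Fr\'echet differentiable gives a smooth triple. Such points are dense in $\partial T$.

\begin{proof}[Proof of Theorem~\ref{mth: D}]
Suppose that the first assertion fails. Then, for distinct tiles $T$ and $T'$,
\begin{equation}\label{eq: nowhere dense}
T\cap\partial T'\text{ is nowhere dense in }\partial T'.
\end{equation}
Indeed, this closed set lies in a hyperplane $H$ that separates the two tiles. Radial projection from an interior point of $T'$ shows that a relatively open subset of $\partial T'$ contained in $H$ is open in $H$.

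\begin{claim}\label{claim: turn}
Let $(T,q,f)$ be a smooth triple, $U$ be an open neighbourhood of $q$, and $y\in\X$. There is a smooth triple $(T',q',f')$ with $q'\in U\setminus T$ and $f'(y)\leq0$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim: turn}]\renewcommand\qedsymbol{$\square$}
We may assume that $U$ is convex. Suppose first that $f(y)>0$. For small $t>0$ we have $q-ty\in U\cap\inte T$ and $q+ty\in U\setminus T$. Translating both points slightly, we find a tile $T'\neq T$ and $z\in U\cap\inte T'$ with $z-2ty\in U\cap\inte T$. Hence $z-\lambda y\in U\cap\partial T'$ for some $\lambda>0$.

Let $B_\rho(z)\subseteq T'$. By \eqref{eq: nowhere dense}, there is a smooth triple $(T',q',f')$ with $q'\in U\setminus T$ and $\|q'-(z-\lambda y)\|<\rho$. Then
\[ f'(z)+\rho\leq f'(q')<f'(z)-\lambda f'(y)+\rho, \]
so $f'(y)<0$.

For a general $y$, first apply this case to any vector at which $f$ is positive. If the resulting functional is positive at $y$, apply the same case to the resulting triple, to $y$, and to the open set $U\setminus T$.
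\end{proof}

Using the claim, we choose recursively vectors $y_n$, smooth triples $(T_n,q_n,f_n)$, numbers $r_n\in(0,1]$, and balls $B_n$ centred at $q_n$, such that:
\begin{itemize}
\item $f_n(y_n)\leq0$;
\item \eqref{eq: smooth} holds for the $n$-th triple with $\e=1/n$ and $r=r_n$;
\item $B_n$ has radius at most $r_n/n$, and $B_{n+1}\subseteq B_n\setminus T_n$.
\end{itemize}
The vectors $y_n$ are selected as follows. Once $f_1,\dots,f_m$ are known, we fix for each $N\leq m$ a point $z_{N,m}\in B_\X$ that maximises $\min_{N\leq j\leq m}f_j$ over $B_\X$. We take $y_1=0$ and, by the usual bookkeeping, we arrange that every rational linear combination of the points $z_{N,m}$ equals $y_n$ for infinitely many $n$.

Let $x$ be the common point of the balls $B_n$ and let $T$ be a tile that contains $x$. Then $T\neq T_n$ for every $n$. Choose $c\in\X$ and $\rho>0$ with $B_\rho(x+c)\subseteq T$, and put $R\coloneqq\|c\|+\rho+1$. For $n\geq2$, take $e_n\in S_\X$ with $f_n(e_n)=1$ and set
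\[ h\coloneqq x-q_n+\frac{r_n}{2R}(c-\rho e_n). \]
Then $\|h\|\leq r_n$ and $q_n+h\in T$, so \eqref{eq: smooth} gives $f_n(h)\geq-r_n/n$. Consequently,
\[ f_n(c)\geq\rho-4R/n. \]

Thus there are $N$ and $\eta>0$ with $f_n(c/R)\geq\eta$ for all $n\geq N$. Hence $f_n(z_{N,m})\geq\eta$ for $N\leq n\leq m$, and a weak cluster point $z$ of $(z_{N,m})_m$ satisfies $f_n(z)\geq\eta$ for all $n\geq N$. Some rational combination $y$ of the points $z_{N,m}$ has $\|y-z\|<\eta$, so $f_n(y)>0$ for all $n\geq N$. But $y=y_n$ for some $n\geq N$, a contradiction.
\end{proof}

\section{Open Problems}\label{sec: problems}
The restriction on the distance in Theorem~\ref{mth: A} is used only in Corollary~\ref{cor: lp}. We have not been able to remove it.

\begin{problem}
Suppose that $\ell_2(\Gamma)$ is tiled by balls of some equivalent norm, where $\Gamma$ is infinite. Must $\Gamma^\omega=\Gamma$?
\end{problem}

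Proposition~\ref{prop: Baire} holds for arbitrary bounded convex tiles, whereas Lemma~\ref{lem: contact} depends on the symmetry of balls.

\begin{problem}
Can $\ell_2$ be tiled by translates of a non-symmetric convex body $V$ with $rB_{\ell_2}\subseteq V\subseteq B_{\ell_2}$ for some $r>1/3$?
\end{problem}

Finally, a converse to Theorem~\ref{mth: C} would answer Problem~\ref{pr: FL} in the negative.

\begin{problem}
If a separable infinite-dimensional Banach space $\X$ is tiled by translates of a bounded convex body, does $\X^*$ contain $\ell_1$?
\end{problem}

\begin{thebibliography}{9}
\bibitem{DRSS} C.A.~De Bernardi, T.~Russo, \c{S}.~Sezgek, and J.~Somaglia, \emph{Tilings and coverings by balls in $\ell_1$}, arXiv:2604.15092.
\bibitem{DRS} C.A.~De Bernardi, T.~Russo, and J.~Somaglia, \emph{Lattice tilings of Hilbert spaces}, arXiv:2505.04267.
\bibitem{DV} C.A.~De Bernardi and L.~Vesel\'y, \emph{Tilings of normed spaces}, Canad. J. Math. \textbf{69} (2017), 321--337.
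\bibitem{FL} V.P.~Fonf and J.~Lindenstrauss, \emph{Some results on infinite-dimensional convexity}, Israel J. Math. \textbf{108} (1998), 13--32.
\bibitem{Klee} V.~Klee, \emph{Dispersed Chebyshev sets and coverings by balls}, Math. Ann. \textbf{257} (1981), 251--260.
\bibitem{KMZ} V.~Klee, E.~Maluta, and C.~Zanco, \emph{Tiling with smooth and rotund tiles}, Fund. Math. \textbf{126} (1986), 269--290.
\bibitem{KS} P.~Koszmider and P.~Szewczak, \emph{On disjoint tilings of $\ell_1(\kappa)$ by star-shaped bodies}, arXiv:2609.35180.
\bibitem{Phelps} R.R.~Phelps, \emph{Convex functions, monotone operators and differentiability}, 2nd ed., Lecture Notes in Math. 1364, Springer, 1993.
\bibitem{Preiss} D.~Preiss, \emph{Tilings of Hilbert spaces}, Mathematika \textbf{56} (2010), 217--230.
\end{thebibliography}
\end{document}
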